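\documentclass{amsart}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Span}{\operatorname{Span}}

\def\gl{\mathfrak{gl}}
\def\sl{\mathfrak{sl}}
\def\g{\mathfrak{g}}
\def\l{\mathfrak{l}}
\def\m{\mathfrak{m}}
\def\p{\mathfrak{p}}
\def\r{\mathfrak{r}}
\def\s{\mathfrak{s}}
\def\F{\mathfrak{F}}
\def\G{\mathfrak{G}}
\def\Ch{\mathcal{C}}
\def\Dh{\mathcal{D}}

\begin{document}

\title[Levi components of parabolic subalgebras]{Levi components of parabolic
subalgebras of $\sl_\infty$ and $\gl_\infty$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Dan-Cohen and Penkov determined the Levi components of every parabolic
subalgebra of $\sl_\infty$ and $\gl_\infty$. They also showed that the
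subalgebras so obtained are exactly the direct sums of standard special linear
subalgebras, and that the summands can be made to occur in any order. We give a
short proof of both theorems. Apart from the description of parabolic
subalgebras by taut couples, which is needed to state them, we use only linear
algebra, Zorn's lemma, and the finite-dimensional theorems of Weyl and Levi.
\end{abstract}

\maketitle

\section{Introduction}

Borel subalgebras of $\gl_\infty$ were described in \cite{DimitrovP1} by means
of generalized flags, and parabolic subalgebras in \cite{DP} by means of taut
couples of such flags. Building on this work, Dan-Cohen and Penkov proved two
main theorems in \cite{DP2}. One of them \cite[Theorem 3.5]{DP2} lists the Levi
components of a given parabolic subalgebra of $\sl_\infty$ or $\gl_\infty$. The
other \cite[Theorem 3.4]{DP2} says which subalgebras are Levi components of
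some parabolic subalgebra. Our purpose is to reach both by a shorter route.
They appear below, in full generality, as Theorems~\ref{given}
and~\ref{prescribed}. (We do not discuss the orthogonal and symplectic
analogues, which are stated without proof at the end of \cite{DP2}.)

The only earlier proof known to us is the original one; the account in
\cite[Section 5]{Wolf} outlines the same construction. That proof regards a
Levi component as a maximal locally semisimple subalgebra
\cite[Theorem 4.3]{DP} and decomposes it using the structure theory of locally
semisimple subalgebras of $\gl_\infty$ \cite{DimitrovP2}. The summands are then
matched with the blocks of a locally reductive part
\cite[Propositions 3.6 and 4.9]{DP}. None of these results is invoked here. We
regard a Levi component instead as a lift of the direct sum of the special
linear algebras of certain quotients of the flag, so that its summands are
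known from the start. For each summand $\s$, one application of Weyl's theorem
shows that $\s \cdot V$ and $\s \cdot V_*$ are the subspaces required by the
theorem.

To produce a parabolic subalgebra with a prescribed Levi component, Dan-Cohen
and Penkov build a minimal taut couple from an identity for iterated orthogonal
complements, and then pass to a maximal refinement of a suitable kind. We take
a single maximal chain of closed invariant subspaces. This chain and its
orthogonal complement give the two flags, and tautness is immediate.

Several ideas are borrowed. The homomorphism $\pi$ of Section~\ref{secgiven} is
essentially the quotient map of \cite[Proposition 3.6]{DP}, although we
construct it directly and do not need to know that it splits. The idea of
attaching a taut couple to a subalgebra through its closed invariant subspaces
goes back to \cite[Section 4]{DP}. The pairs $U_i \subset U_i \oplus X_i$ and
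the partial sums $\sum_{k \leq i} X_k$ of Section~\ref{secprescribed} come from
\cite{DP2}. It is also observed there, after the main theorems, that the
subspaces $X_i$ can be recovered from the action of the Levi component on $V$.

\section{Preliminaries}

\subsection{Background on paired spaces and their Lie algebras}

Throughout, $V$ and $V_*$ are complex vector spaces of countable dimension with
a nondegenerate pairing $\langle \cdot , \cdot \rangle$. The Lie algebra
$\gl(V,V_*) = V \otimes V_*$ acts faithfully on $V$ and on $V_*$ by
$$(x \otimes y) \cdot v = \langle v , y \rangle x , \qquad
(x \otimes y) \cdot w = - \langle x , w \rangle y .$$
Its commutator subalgebra $\sl(V,V_*)$ is the kernel of the trace
$x \otimes y \mapsto \langle x , y \rangle$. The letter $\g$ stands for either
of these two Lie algebras.

The \emph{closure} of a subspace $M$ of $V$ or $V_*$ is
$\overline{M} := M^{\perp\perp}$, and $M$ is \emph{closed} if
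$M = \overline{M}$. Recall that a finite linearly independent family in one of
two nondegenerately paired spaces has a dual family in the other. This gives
the following standard facts, which hold equally with $V$ and $V_*$
interchanged.

\begin{lemma} \label{linear}
Let $a \in \gl(V,V_*)$, and let $M \subset V$ be a subspace.
\begin{enumerate}
\item \label{support} $a \in (a \cdot V) \otimes (a \cdot V_*)$.
\item \label{dense} $a \cdot \overline{M} = a \cdot M$.
\item \label{line} If $M$ is closed, then so is $M + \C v$ for any $v \in V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $a = \sum_{k=1}^n x_k \otimes y_k$, where the $x_k$ are linearly
independent and so are the $y_k$. Applying $a$ to dual families shows that the
$x_k$ span $a \cdot V$ and the $y_k$ span $a \cdot V_*$, whence
(\ref{support}). The images of $M$ and $\overline{M}$ under
$v \mapsto (\langle v , y_k \rangle)_k \in \C^n$ satisfy the same linear
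equations, so they coincide, whence (\ref{dense}). If $M$ is closed, then $V/M$
and $M^\perp$ are nondegenerately paired. For $u \notin M + \C v$ there is thus
$y \in M^\perp$ with $\langle v , y \rangle = 0$ and
$\langle u , y \rangle = 1$, whence (\ref{line}).
\end{proof}

If the pairing is nondegenerate on $X \times Y$, where $X \subset V$ and
$Y \subset V_*$, then $\sl(X,Y)$ is called a \emph{standard special linear
subalgebra} of $\g$. It is zero if $\dim X \leq 1$, and we omit such terms from
direct sums. Otherwise, since $X$ and $Y$ have dual bases \cite{Mackey}, it is
a copy of $\sl_n$ with $2 \leq n \leq \infty$, having $X$ and $Y$ as its
natural and conatural modules. In particular it is simple.

A subalgebra of $\gl(V,V_*)$ is \emph{locally solvable} (resp., \emph{locally
semisimple}) if each of its finite subsets lies in a finite-dimensional
solvable (resp., semisimple) subalgebra of it. Every subalgebra $\p$ has a
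largest locally solvable ideal $\r$. A \emph{Levi component} of $\p$ is a
subalgebra of $[\p,\p]$ which is a vector space complement of
$\r \cap [\p,\p]$ in $[\p,\p]$. A subalgebra of $\g$ containing a maximal
locally solvable subalgebra of $\g$ is said to be \emph{parabolic}.

\subsection{Background on generalized flags and parabolic subalgebras}

A \emph{chain} is a set of subspaces any two of which are comparable under
inclusion. A \emph{pair} in a chain consists of two members
$F' \subsetneq F''$ with no member strictly between them. A chain $\F$ in $V$
is a \emph{generalized flag} if each of its members belongs to a pair and each
nonzero vector lies in $F'' \setminus F'$ for some pair, necessarily unique. We
write $\St_\F$ for the stabilizer of $\F$ in $\gl(V,V_*)$.

A chain $\Dh$ containing $0$ and $V$ \emph{generates} a generalized flag $\F$
as follows \cite{DimitrovP1}. For $v \neq 0$, let $F'(v)$ be the union of the
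members of $\Dh$ not containing $v$, and $F''(v)$ the intersection of those
containing $v$. Two vectors lying in the same members of $\Dh$ give the same
two subspaces, while if $M \in \Dh$ contains $v$ but not $w$, then
$F''(v) \subset M \subset F'(w)$. These subspaces therefore form a generalized
flag $\F$, whose pairs are the $F'(v) \subset F''(v)$. Every pair in $\Dh$ is a
pair in $\F$. Every $M \in \Dh$ is stable under $\St_\F$, being the sum of the
$F''(v)$ with $0 \neq v \in M$.

A generalized flag is \emph{semiclosed} if $\overline{F'} \in \{ F' , F'' \}$
for all its pairs. Semiclosed generalized flags $\F$ in $V$ and $\G$ in $V_*$
are a \emph{taut couple} if $\St_\G$ preserves $F^\perp$ and $\St_\F$ preserves
$G^\perp$, for all $F \in \F$ and $G \in \G$. The next theorem contains all
that we take from the theory of parabolic subalgebras.

\begin{theorem}[{\cite[Proposition 3.4, Theorem 5.6, Corollary 5.7]{DP}}]
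\label{background} \
\begin{enumerate}
\item If $\F$, $\G$ is a taut couple, then $\St_\F \cap \St_\G \cap \g$ is a
parabolic subalgebra of $\g$.
\item The normalizer $\p_+$ in $\g$ of a parabolic subalgebra $\p$ equals
$\St_\F \cap \St_\G \cap \g$ for a unique taut couple, said to be associated to
$\p$. Moreover $[\p_+ , \p_+] \subset \p$.
\item In a taut couple, the pairs $F' \subset F''$ of $\F$ with $F'$ closed
correspond bijectively to the pairs $G' \subset G''$ of $\G$ with $G'$ closed,
in such a way that
\begin{equation} \label{match}
G' = (F'')^\perp \quad \textrm{and} \quad F' = (G'')^\perp .
\end{equation}
\end{enumerate}
\end{theorem}

Call a pair $F' \subset F''$ a \emph{block} if $F'$ is closed and
$\dim F''/F' > 1$. Given a taut couple, we denote by $D$ the set of blocks of
$\F$, ordered as they occur in $\F$. We write $F'_\gamma \subset F''_\gamma$
for the block $\gamma \in D$, and $G'_\gamma \subset G''_\gamma$ for the
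corresponding pair of $\G$. By \eqref{match}, the quotients of corresponding
pairs are nondegenerately paired. Hence the $G'_\gamma \subset G''_\gamma$ are
exactly the blocks of $\G$. We put
$$V_\gamma := F''_\gamma / F'_\gamma , \qquad
W_\gamma := G''_\gamma / G'_\gamma , \qquad
\m := \bigoplus_{\gamma \in D} \sl(V_\gamma , W_\gamma) .$$

\section{Levi components of a given parabolic subalgebra} \label{secgiven}

In this section $\p$ is a parabolic subalgebra of $\g$, and $\F$, $\G$ is the
taut couple associated to it. Proposition~\ref{lifts} identifies the Levi
components of $\p$ with the lifts of $\m$, and Theorem~\ref{given} finds all
the lifts. We begin with two lemmas.

\begin{lemma} \label{pi}
The actions on the spaces $V_\gamma$ and $W_\gamma$ define a homomorphism
$$\pi = (\pi_\gamma) : \St_\F \cap \St_\G \rightarrow
\bigoplus_{\gamma \in D} \gl(V_\gamma , W_\gamma).$$
If $\gamma \in D$ and
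\begin{equation} \label{comps}
F''_\gamma = F'_\gamma \oplus X_\gamma , \qquad
G''_\gamma = G'_\gamma \oplus Y_\gamma ,
\end{equation}
then $X_\gamma \otimes Y_\gamma \subset \St_\F \cap \St_\G$, and $\pi$
restricts to a trace-preserving isomorphism from $X_\gamma \otimes Y_\gamma$
onto the summand $\gl(V_\gamma , W_\gamma)$.
\end{lemma}

\begin{proof}
An element $a \in \St_\F \cap \St_\G$ acts on $V_\gamma$ and $W_\gamma$, and
$\langle a \cdot v , w \rangle = - \langle v , a \cdot w \rangle$. Choose a
basis $x_1 , \ldots , x_n$ of the finite-dimensional space $a \cdot V_\gamma$,
and a dual family $y_1 , \ldots , y_n$ in $W_\gamma$. Then $a$ acts on
$V_\gamma$, and hence also on $W_\gamma$, as
$\pi_\gamma(a) := - \sum_k x_k \otimes (a \cdot y_k)$. If
$\pi_\gamma(a) \neq 0$, then $a \cdot V$ contains a vector of
$F''_\gamma \setminus F'_\gamma$. Such vectors are linearly independent for
distinct $\gamma$, so only finitely many $\pi_\gamma(a)$ are nonzero.

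Assume \eqref{comps}. The elements of $X_\gamma \otimes Y_\gamma$ annihilate
$F'_\gamma$ and map $V$ into $F''_\gamma$. They therefore stabilize $\F$ and
act by zero on $V_\eta$ for $\eta \neq \gamma$. By symmetry they stabilize
$\G$. On $X_\gamma \otimes Y_\gamma$ the map $\pi_\gamma$ is the tensor product
of the isomorphisms $X_\gamma \rightarrow V_\gamma$ and
$Y_\gamma \rightarrow W_\gamma$, and these respect the pairing.
\end{proof}

The second lemma takes the place of the structure theory of locally semisimple
subalgebras.

\begin{lemma} \label{key}
Let $\s \subset \St_\F \cap \St_\G$ be a locally semisimple subalgebra. Each
nonzero vector of $\s \cdot V$ (resp., of $\s \cdot V_*$) lies in
$F''_\gamma \setminus F'_\gamma$ (resp., in $G''_\gamma \setminus G'_\gamma$)
for some $\gamma \in D$ with $\pi_\gamma(\s) \neq 0$.
\end{lemma}

\begin{proof}
By symmetry it suffices to treat a nonzero $v \in \s \cdot V$. As only finitely
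many elements of $\s$ are needed to express $v$, we may assume that $\s$ is
finite dimensional and semisimple. The module $\s \cdot V$ is then finite
dimensional, and $\s \cdot (\s \cdot V) = \s \cdot V$ because $\s = [\s,\s]$.
By Weyl's theorem every submodule $N \subset \s \cdot V$ is a direct summand,
so $\s \cdot N = N$.

Let $F' \subset F''$ be the pair of $\F$ with $v \in F'' \setminus F'$. Taking
$N = F'' \cap (\s \cdot V)$ gives $v \in \s \cdot F''$, so $\s$ acts
nontrivially on $F''/F'$. Since $\s = [\s,\s]$, this forces $\dim F''/F' > 1$.
Furthermore $F'$ is closed, for otherwise $F'' = \overline{F'}$, and
Lemma~\ref{linear} (\ref{dense}) would give
$\s \cdot F'' = \s \cdot F' \subset F'$. Thus $F' \subset F''$ is a block
$\gamma$ with $\pi_\gamma(\s) \neq 0$.
\end{proof}

\begin{prop} \label{lifts}
The Levi components of $\p$ are exactly the subalgebras of $\p_+$ which $\pi$
maps isomorphically onto $\m$.
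\end{prop}

\begin{proof}
For any complements as in \eqref{comps}, Lemma~\ref{pi} shows that
$\sl(X_\gamma , Y_\gamma)$ lies in $\p_+$ and is mapped onto
$\sl(V_\gamma , W_\gamma)$. Hence $\m \subset \pi(\p_+)$, and so
$\m = [\m,\m] \subset \pi([\p_+ , \p_+]) \subset \pi(\p)$. Taking commutators
once more, and noting that commutators are traceless, we obtain
$\pi([\p,\p]) = \m$.

The ideal $\ker \pi$ is locally solvable. Otherwise, by Levi's theorem, it
would contain a nonzero finite-dimensional semisimple subalgebra $\s$, whereas
Lemma~\ref{key} gives $\s \cdot V = 0$. Thus $\p \cap \ker \pi$ lies in the
largest locally solvable ideal $\r$ of $\p$. On the other hand,
$\pi(\r \cap [\p,\p])$ is a locally solvable ideal of $\m$. It is zero, because
the summands of $\m$ are simple and not locally solvable. Therefore
$\r \cap [\p,\p]$ is the kernel of the surjection
$\pi : [\p,\p] \rightarrow \m$, and the Levi components of $\p$ are the
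subalgebras of $[\p,\p]$ mapped isomorphically onto $\m$.

Finally, any subalgebra $\l \subset \p_+$ isomorphic to $\m$ satisfies
$\l = [\l,\l] \subset [\p_+ , \p_+] \subset \p$, and consequently
$\l = [\l,\l] \subset [\p,\p]$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.5]{DP2}}] \label{given}
A subalgebra $\l \subset \g$ is a Levi component of $\p$ if and only if
$$\l = \bigoplus_{\gamma \in D} \sl(X_\gamma , Y_\gamma)$$
for some subspaces $X_\gamma \subset V$ and $Y_\gamma \subset V_*$ satisfying
\eqref{comps} for every $\gamma \in D$.
\end{theorem}

\begin{proof}
A subalgebra of this form is a Levi component by Lemma~\ref{pi} and
Proposition~\ref{lifts}.

Conversely, let $\l$ be a Levi component. By Proposition~\ref{lifts} we have
$\l = \bigoplus_{\gamma \in D} \s_\gamma$, where $\pi$ maps $\s_\gamma$
isomorphically onto the summand $\sl(V_\gamma , W_\gamma)$ of $\m$. Define
$$X_\gamma := \s_\gamma \cdot V , \qquad Y_\gamma := \s_\gamma \cdot V_* .$$
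The subalgebra $\s_\gamma$ is locally semisimple, and
$\pi_\eta(\s_\gamma) = 0$ for $\eta \neq \gamma$. By Lemma~\ref{key}, every
nonzero vector of $X_\gamma$ lies in $F''_\gamma \setminus F'_\gamma$. That is,
$X_\gamma \subset F''_\gamma$ and $X_\gamma \cap F'_\gamma = 0$. The image of
$X_\gamma$ in $V_\gamma$ contains $\s_\gamma \cdot V_\gamma = V_\gamma$, so
$F''_\gamma = F'_\gamma \oplus X_\gamma$. In the same way
$G''_\gamma = G'_\gamma \oplus Y_\gamma$.

By Lemma~\ref{linear} (\ref{support}), we have
$\s_\gamma \subset X_\gamma \otimes Y_\gamma$. By Lemma~\ref{pi}, the map $\pi$
is injective on $X_\gamma \otimes Y_\gamma$ and sends
$\sl(X_\gamma , Y_\gamma)$ onto $\sl(V_\gamma , W_\gamma) = \pi(\s_\gamma)$.
Hence $\s_\gamma = \sl(X_\gamma , Y_\gamma)$.
\end{proof}

The simple summands of a Levi component are thus indexed by the ordered set
$D$. The resulting order on them is the \emph{order induced by} $\p$.

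\section{Parabolic subalgebras with a prescribed Levi component}
\label{secprescribed}

We now start from a direct sum of Lie algebras
$\bigoplus_{i \in I} \sl(X_i , Y_i) \subset \g$, where $\dim X_i \geq 2$ for
all $i$, and construct a taut couple to which Theorem~\ref{given} applies.
Observe first that
\begin{equation} \label{orth}
\langle X_i , Y_j \rangle = 0 \quad \textrm{for } i \neq j .
\end{equation}
Indeed, given $x \in X_i$ and $y \in Y_j$, choose nonzero $y' \in Y_i$ and
$x' \in X_j$ with $\langle x , y' \rangle = \langle x' , y \rangle = 0$.
Distinct summands commute, so
$$0 = [x' \otimes y , x \otimes y'] =
\langle x , y \rangle \, x' \otimes y' - \langle x' , y' \rangle \, x \otimes y .$$
If $\langle x , y \rangle$ were nonzero, then $x'$ would be a nonzero multiple
of $x$, contradicting $\langle x' , y \rangle = 0$.

Call a subspace $M \subset V$ \emph{admissible} if for each $i \in I$ either
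$X_i \subset M$ or $M \subset Y_i^\perp$; in other words, if $M$ is stable
under every $X_i \otimes Y_i$. Admissible subspaces of $V_*$ are defined by
exchanging $X_i$ and $Y_i$. Each $X_i$ is admissible by \eqref{orth}. Directly
from the definition, sums, intersections, and orthogonal complements of
admissible subspaces are admissible, and hence so are their closures.

\begin{lemma} \label{chain}
Let $\Ch$ be maximal among the chains of closed admissible subspaces of $V$.
\begin{enumerate}
\item \label{jump} For each $i \in I$, the chain $\Ch$ has a largest member
$U_i$ contained in $Y_i^\perp$, and $\overline{U_i \oplus X_i}$ is its smallest
member containing $X_i$.
\item \label{flag} There is a semiclosed generalized flag $\F$ whose blocks are
the pairs $U_i \subset U_i \oplus X_i$, distinct for distinct $i$, such that
$\St_\F$ preserves every member of $\Ch$ and $\overline{F} \in \Ch$ for all
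$F \in \F$.
\end{enumerate}
\end{lemma}

\begin{proof}
If a subspace is comparable with a closed subspace, then so is its closure. The
maximality of $\Ch$ therefore has the following consequence.
\begin{itemize}
\item[$(*)$] If $M$ is admissible and comparable with every member of $\Ch$,
then $\overline{M} \in \Ch$.
\end{itemize}
In particular $0 , V \in \Ch$. Note that $(*)$ applies to any union or
intersection of members of a chain of admissible subspaces containing $\Ch$.

(\ref{jump}) Let $U_i$ be the closure of the union of the members of $\Ch$
contained in $Y_i^\perp$. Then $U_i \subset Y_i^\perp$, so
$U_i \cap X_i = 0$, and $U_i \in \Ch$ by $(*)$. Every member of $\Ch$ larger
than $U_i$ contains $X_i$, being admissible. Hence $(*)$ applies to
$U_i \oplus X_i$, and (\ref{jump}) follows.

(\ref{flag}) Suppose $i \neq j$ and $U_i \subset U_j$. By \eqref{orth}, the
member $\overline{U_i \oplus X_i}$ of $\Ch$ lies in $Y_j^\perp$, so
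$U_i \oplus X_i \subset U_j$. Thus
$$\Dh := \Ch \cup \{ U_i \oplus X_i \mid i \in I \}$$
is a chain of admissible subspaces, in which the $U_i \subset U_i \oplus X_i$
are distinct pairs. Let $\F$ be the generalized flag generated by $\Dh$. These
pairs are blocks of $\F$, the members of $\Ch$ are stable under $\St_\F$, and
$(*)$ gives $\overline{F} \in \Ch$ for all $F \in \F$.

Consider any other pair $F'(v) \subset F''(v)$ of $\F$. For each $i$, either
$v \in U_i$ or $v \notin U_i \oplus X_i$. It follows that $F''(v)$ is an
intersection of members of $\Ch$, and so is closed. It also follows that for
each $i$ either $F''(v) \subset Y_i^\perp$ or $X_i \subset F'(v)$, so every
subspace $M$ with $F'(v) \subset M \subset F''(v)$ is admissible. Such an $M$
is comparable with every member of $\Ch$. If $M$ is closed, then it belongs to
$\Ch$ by $(*)$, and therefore equals $F''(v)$ or $F'(v)$ according to whether
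or not it contains $v$.

Taking $M = \overline{F'(v)}$ shows that $\F$ is semiclosed. If $F'(v)$ is
closed, then by Lemma~\ref{linear} (\ref{line}) we may take
$M = F'(v) \oplus \C v$, and we get $\dim F''(v) / F'(v) = 1$. Hence $\F$ has
no further blocks.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.4]{DP2}}] \label{prescribed}
A subalgebra $\l \subset \g$ is a Levi component of some parabolic subalgebra
$\p$ of $\g$ if and only if it is a direct sum of standard special linear
subalgebras. In that case $\p$ can be chosen to induce any prescribed total
order on the simple summands of $\l$.
\end{theorem}

\begin{proof}
The condition is necessary by Theorem~\ref{given}. Conversely, let
$\l = \bigoplus_{i \in I} \sl(X_i , Y_i)$ be as above, with $I$ totally
ordered. The subspaces
$$M_i := \overline{\textstyle\sum_{k \leq i} X_k} \qquad (i \in I)$$
form a chain of closed admissible subspaces. By Zorn's lemma it extends to a
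maximal such chain $\Ch$. Taking orthogonal complements is an
inclusion-reversing bijection between the closed admissible subspaces of $V$
and those of $V_*$. Hence $\Ch^\perp := \{ M^\perp \mid M \in \Ch \}$ is a
maximal chain of closed admissible subspaces of $V_*$.

Apply Lemma~\ref{chain} to $\Ch$ and, with the roles of $V$ and $V_*$
exchanged, to $\Ch^\perp$. We obtain semiclosed generalized flags $\F$ in $V$
and $\G$ in $V_*$, with blocks $U_i \subset U_i \oplus X_i$ and
$T_i \subset T_i \oplus Y_i$, respectively. For $F \in \F$, the subspace
$F^\perp = (\overline{F})^\perp$ belongs to $\Ch^\perp$, so it is stable under
$\St_\G$. Likewise $G^\perp \in \Ch$ is stable under $\St_\F$ for $G \in \G$.
Thus $\F$, $\G$ is a taut couple, and it is associated to the parabolic
subalgebra $\p := \St_\F \cap \St_\G \cap \g$.

The subspace $T_i$ is the largest member of $\Ch^\perp$ contained in
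$X_i^\perp$, so it is the orthogonal complement of the smallest member of $\Ch$
containing $X_i$. By Lemma~\ref{chain} (\ref{jump}), this says that
$T_i = (U_i \oplus X_i)^\perp$. The two blocks with index $i$ therefore
correspond under \eqref{match}, and Theorem~\ref{given} shows that $\l$ is a
Levi component of $\p$.

Finally, let $i < j$. Then $M_i \subset Y_j^\perp$ by \eqref{orth}, so
$X_i \subset M_i \subset U_j$. As $X_i \not\subset U_i$, the block with index
$i$ precedes the block with index $j$ in $\F$. Hence $\p$ induces the
prescribed order.
\end{proof}

We close with an example showing why $\Ch$ has to be enlarged to $\Dh$ in
Lemma~\ref{chain}. Let $\{ v_n \}_{n \geq 1}$ and $\{ v_n^* \}_{n \geq 1}$ be
dual bases of $V$ and $V_*$, and let
$$X := \Span \{ v_n - v_{n+1} \mid n \geq 1 \} .$$
This is a hyperplane of $V$ with $X^\perp = 0$, so $\l := \sl(X , V_*)$ is a
standard special linear subalgebra. The only closed admissible subspaces of $V$
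are $0$ and $V$. Thus $\Ch$ and $\Ch^\perp$ are stable under all of
$\gl(V,V_*)$, whose Levi component $\sl(V,V_*)$ is larger than $\l$. Once $X$
is inserted, the flags are $0 \subset X \subset V$ and $0 \subset V_*$. Their
joint stabilizer is the parabolic subalgebra $X \otimes V_*$ of $\gl(V,V_*)$,
which does have $\l$ as a Levi component.

\end{document}
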